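\documentclass[onecolumn,reqno]{amsart}
\usepackage{amsthm}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}
\title[Failure of universal optimality for polarization]{The failure of universal optimality for max-min polarization of spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which codes on the unit sphere of $\mathbb{R}^n$, $n\geq 3$, maximize the minimum of their discrete potential for all absolutely monotone potentials at once. The regular simplex is known to do so. We prove that no antipodal code with more than $n$ points does. In particular, the cross-polytope is not universally optimal for this problem, and neither are the icosahedron, the $600$-cell, or the minimal vectors of $E_8$ and the Leech lattice. Of the codes in the Cohn--Kumar list of universal optima for energy, only the simplices remain universally optimal for polarization. On $\mathbb{S}^2$ we obtain a complete classification: a universal optimum with $N$ points exists if and only if $N\leq 4$. In every dimension none exists for $N=n+2$, for $N=2n$, or when $N$ exceeds the kissing number. In all cases a sum of two Gaussians serves as a counterexample. We also show that, apart from the cross-polytope, no design of strength at least three that attains the first level universal lower bound for polarization is a locally optimal covering.
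\end{abstract}

\maketitle

\section{Introduction}

By a {\em spherical code} we mean a nonempty finite subset $C$ of the unit sphere $\Sp\subset\mathbb{R}^n$. Given a potential function $h$ on $[-1,1]$, set
\[ U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad \mathcal{Q}_h(C):=\min_{x\in\Sp}U_h(x,C). \]
The {\em max-min polarization problem} asks for the codes of a given cardinality that maximize $\mathcal{Q}_h$ (see \cite[Chapter 14]{BHS}). We are concerned with solutions that do not depend on the potential. Recall that $h$ is {\em absolutely monotone} if it is nonnegative together with all of its derivatives.

\begin{definition}\label{def-univ}
A code $C\subset\Sp$ is {\em universally optimal for polarization} if $\mathcal{Q}_h(C)\geq \mathcal{Q}_h(D)$ for every code $D\subset\Sp$ with $|D|=|C|$ and every function $h$ absolutely monotone on $[-1,1]$.
\end{definition}

The model for this definition is the theorem of Cohn and Kumar \cite{CK} that the $600$-cell and the {\em sharp codes} minimize energy for all absolutely monotone potentials. Here a code is sharp if it is a spherical $(2m-1)$-design \cite{DGS} whose distinct points have $m$ different inner products. On $\mathbb{S}^2$ universal optima for energy exist precisely for $N=1,2,3,4,6,12$ points. There are parallel results for the problem of minimizing the {\em maximum} of $U_h(\cdot,C)$. It is solved universally by the antipodal sharp codes and the sharp codes of even strength \cite{B-minmax}, and by the $600$-cell \cite{BDHSS-P}.

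Much less is known about the max-min problem. On the circle, equally spaced points are optimal for potentials that are decreasing and convex in the geodesic distance \cite{HKS}. For $n\geq 3$ one has the following.

\begin{theorem}[{\cite[Proposition 14.2.1]{BHS}, \cite{B-simplex}}]\label{known}
Every spherical $1$-design on $\Sp$ with $2\leq N\leq n$ points is universally optimal for polarization, and so is the regular simplex with $n+1$ points.
\end{theorem}

The next candidate is the cross-polytope. It is optimal among antipodal codes \cite{B-anti}. More generally, it is optimal among the codes whose inner products with some point of the sphere all lie in $[-1/\sqrt n,1/\sqrt n]$ \cite{BDHSS-P}. It is also the best covering by $2n$ points, which is the limiting case of steep potentials; this was recently proved by Ivanov \cite{Iv}. Its max-min optimality among all codes is recorded as open in \cite{BBDHSS}.

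For the other sharp codes, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS-S} computed $\mathcal{Q}_h(C)$ in all known cases but one infinite family (see also \cite{B-minima}). They showed that it equals their first or second level polarization universal lower bound (PULB), and that the minima of $U_h(\cdot,C)$ are located independently of $h$. This leaves the question of whether these values are the largest possible, as the energy analogue would suggest.

We show that they are not. Our results for $n\geq 3$ are as follows.
\begin{itemize}
\item No antipodal code with more than $n$ points is universally optimal for polarization (Theorem \ref{antipodal}). This includes the cross-polytope.
\item No universal optimum exists for $N=n+2$, for $N=2n$, or for $N$ above the kissing number. On $\mathbb{S}^2$ one exists if and only if $N\leq 4$ (Theorem \ref{cardinalities}).
\item In the Cohn--Kumar list only the simplices are universally optimal for polarization (Corollary \ref{sharp}). The sharp codes in the list other than the simplices, the cross-polytopes, and the icosahedron fail already for Riesz potentials with large exponent.
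\end{itemize}

The first two statements rest on one observation. Take the sum of a flat and a steep Gaussian. The steep part rewards a code wherever it covers the sphere well, while the flat part rewards it on the side toward which its centroid points. Hence a competitor has to improve the covering of only one closed hemisphere, provided its centroid points away from that hemisphere. The main work is to construct such competitors.

The third statement uses a perturbation argument of a different kind. It is a spherical counterpart of results of Sch\"urmann and Vallentin \cite{SV} and of Dutour Sikiri\'c, Sch\"urmann, and Vallentin \cite{DSV}. They showed that the $E_8$ lattice is not a locally optimal lattice covering, and related this behavior to design properties of Delone cells.

For $n\geq4$ the classification is not complete; the remaining cases are described after Conjecture \ref{conj}. We also make no claim about the cross-polytope or the icosahedron for a single Riesz or Gaussian potential.

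The article is organized as follows. Section \ref{prel} collects the facts on coverings and deformations that we need. The hemisphere criterion is proved in Section \ref{criterion} and illustrated by an explicit competitor to the cross-polytope. Section \ref{sec-anti} treats antipodal codes, and Section \ref{sec-card} contains the classification on $\mathbb{S}^2$ and the other excluded cardinalities. In Section \ref{sec-sharp} we turn to codes attaining the PULB and go through the sharp codes.

\section{Preliminaries}\label{prel}

From now on $n\geq 3$. For a unit vector $e$ we denote by
\[ H_e:=\{x\in\Sp : x\cdot e\leq 0\} \]
the closed hemisphere opposite to $e$. A code is a $1$-design exactly when its points sum to zero.

\subsection{Coverings and two necessary conditions}
For a code $C$ put
\[ s_C:=\min_{x\in\Sp}\max_{y\in C}x\cdot y,\qquad t_C:=\max\{y\cdot y' : y,y'\in C,\ y\neq y'\}, \]
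and let $s_N$ be the supremum of $s_C$ over all codes with $N$ points. Thus $s_C$ is the cosine of the angular covering radius of $C$. The numbers $s_N$ are nondecreasing, and they are positive for $N\geq n+1$.

If $s_C>0$, then $1/s_C$ is the largest norm of a point of the polytope $\{w: w\cdot y\leq 1,\ y\in C\}$. Suppose that $\mathbb{R}^n$ is an orthogonal sum of subspaces, and that $C_1,\dots,C_r$ are codes on their unit spheres with $s_{C_i}>0$. The polytope of the union is the product of the individual polytopes, so
\begin{equation}\label{orth}
s_{C_1\cup\dots\cup C_r}^{-2}=s_{C_1}^{-2}+\dots+s_{C_r}^{-2}.
\end{equation}

All of our negative results hold for a small class of potentials.

\begin{definition}
A code $C$ is {\em improvable} if $\mathcal{Q}_h(D)>\mathcal{Q}_h(C)$ for some code $D$ with $|D|=|C|$ and some potential
\[ h(t)=e^{\sigma t}+Me^{\kappa t},\qquad \sigma,\kappa>0,\quad M\geq 0. \]
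\end{definition}

Up to a constant factor, $e^{\sigma x\cdot y}$ is the Gaussian $e^{-\sigma\|x-y\|^2/2}$. These potentials are absolutely monotone, so an improvable code is not universally optimal for polarization.

\begin{lemma}\label{necessary}
If $|C|=N\geq n+1$ and $C$ is not improvable, then $C$ is a $1$-design and $s_C=s_N>0$.
\end{lemma}

\begin{proof}
Let $h(t)=e^{\sigma t}$ and $|D|=N$. As $\sigma\to0$ we have $\mathcal{Q}_h(D)=N-\sigma\|\sum_{y\in D}y\|+O(\sigma^2)$. Comparing $C$ with a regular $N$-gon on a great circle shows that $C$ is a $1$-design. Moreover, $e^{\sigma s_D}\leq\mathcal{Q}_h(D)\leq Ne^{\sigma s_D}$. Letting $\sigma\to\infty$ gives $s_C\geq s_D$ for every $D$.
\end{proof}

\subsection{Deep holes}
A {\em deep hole} of $C$ is a point $c\in\Sp$ with $\max_{y\in C}c\cdot y=s_C$. Its {\em facet} is $F_c:=\{x\in C: x\cdot c=s_C\}$.

\begin{lemma}\label{holes}
Suppose that $s:=s_C>0$. Then $C$ has finitely many deep holes, and each deep hole $c$ has the following properties.
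\begin{itemize}
\item[(a)] There is $\gamma>0$ such that $\max_{x\in F_c}z\cdot x\geq s+\gamma\|z-c\|$ for all $z\in\Sp$ near $c$.
\item[(b)] The set $F_c$ spans $\mathbb{R}^n$, and there are strictly positive weights $\lambda_x$, $x\in F_c$, with $\sum\lambda_x=1$ and $\sum\lambda_xx=sc$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\perp c$ be a unit vector and $z=c\cos\theta+\xi\sin\theta$. If $\xi\cdot x\leq0$ for all $x\in F_c$, then for small $\theta>0$ we have $z\cdot x<s$ for all $x\in C$, which is impossible. By compactness, there is $\gamma>0$ with $\max_{x\in F_c}\xi\cdot x\geq2\gamma$ for all such $\xi$. Hence $\max_{x\in F_c}z\cdot x\geq s\cos\theta+2\gamma\sin\theta$, and (a) follows.

The same inequality says that $sc$ is an interior point of the convex hull of $F_c$ in the hyperplane $\{w: w\cdot c=s\}$. This gives (b). In particular $F_c$ determines $c$, so there are finitely many deep holes.
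\end{proof}

\subsection{Deformations of codes}
A {\em deformation} of $C$ is a family of smooth curves $x_\varepsilon\in\Sp$, one for each $x\in C$, with $x_0=x$. We write $V(x)$ for the velocity of $x_\varepsilon$ at $\varepsilon=0$. For small $\varepsilon$ the points $x_\varepsilon$ are distinct and form a code $C_\varepsilon$. The next lemma tells us when a deformation improves the covering.

\begin{lemma}\label{first-order}
Suppose that $s:=s_C>0$, and let $W$ be either $\Sp$ or a hemisphere $H_e$. Assume that for every deep hole $c\in W$ there are weights $\lambda_x\geq0$, $x\in F_c$, with sum $1$, and a number $\mu\geq0$, equal to zero if $W=\Sp$, such that
\begin{equation}\label{gain}
\sum_{x\in F_c}\lambda_xx=sc-\mu e,\qquad G_c:=\sum_{x\in F_c}\lambda_xV(x)\cdot c>0 .
\end{equation}
Then for all small $\varepsilon>0$ we have $\max_{y\in C_\varepsilon}z\cdot y>s$ for every $z\in W$.
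\end{lemma}

\begin{proof}
Otherwise there is a sequence $\varepsilon\to0^+$ and there are points $z=z(\varepsilon)\in W$ with $z\cdot x_\varepsilon\leq s$ for all $x\in C$. Along a subsequence, $z$ converges to a deep hole $c\in W$. Since $z\cdot x\leq s+O(\varepsilon)$ for all $x\in C$, Lemma \ref{holes}(a) gives $\|z-c\|=O(\varepsilon)$, and so $z\cdot c=1-O(\varepsilon^2)$. As $\mu\, z\cdot e\leq0$, we obtain
\[ s\geq\sum\lambda_x z\cdot x_\varepsilon=s\,z\cdot c-\mu\,z\cdot e+\varepsilon G_c+O(\varepsilon^2)\geq s+\varepsilon G_c+O(\varepsilon^2), \]
a contradiction.
\end{proof}

Two points are enough to control the centroid of a code.

\begin{lemma}\label{two-points}
Let $y,y'\in\Sp$ be linearly independent. Every vector $w$ near $y+y'$ is a sum of two unit vectors that depend smoothly on $w$ and equal $y,y'$ when $w=y+y'$.
\end{lemma}

\begin{proof}
The differential of the addition map $\Sp\times\Sp\to\mathbb{R}^n$ at $(y,y')$ has image $y^\perp+(y')^\perp=\mathbb{R}^n$. Apply the implicit function theorem.
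\end{proof}

\section{The hemisphere criterion}\label{criterion}

In this section we reduce the construction of a better code to a covering problem for one hemisphere.

\begin{theorem}\label{hemisphere}
Let $C$ and $D$ be $1$-designs of the same cardinality $N$, where $D$ contains two linearly independent points. Suppose that for some unit vector $e$
\begin{equation}\label{hemi}
\max_{y\in D}x\cdot y>s_C\qquad\text{for all } x\in H_e .
\end{equation}
Then $C$ is improvable.
\end{theorem}

\begin{proof}
By compactness there is $a>s_C$ such that $\max_{y\in D}x\cdot y>a$ on $H_e$, and this persists under small perturbations of $D$. By Lemma \ref{two-points} we may choose such a perturbation $D'$ with $\sum_{y\in D'}y=\eta e$ and $\eta>0$. The set
\[ K:=\Big\{x\in\Sp:\max_{y\in D'}x\cdot y\leq a\Big\} \]
is compact (possibly empty) and disjoint from $H_e$. Hence $x\cdot e\geq\delta$ on $K$ for some $\delta>0$.

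Let $c$ be a deep hole of $C$ and $g(t):=e^{\sigma t}$. As $\sigma\to0$, uniformly in $x$,
\[ U_g(x,D')=N+\sigma\eta\,x\cdot e+O(\sigma^2),\qquad U_g(c,C)=N+O(\sigma^2). \]
We can therefore fix $\sigma>0$ and a number $L>U_g(c,C)$ such that $U_g(x,D')\geq L$ on $K$. Put
\[ h(t):=g(t)+Le^{\kappa(t-a)} . \]
On $K$ the first summand gives $U_h(x,D')\geq L$. Outside $K$ some inner product exceeds $a$, and the second summand gives the same bound. Thus $\mathcal{Q}_h(D')\geq L$. On the other hand,
\[ \mathcal{Q}_h(C)\leq U_h(c,C)\leq U_g(c,C)+NLe^{-\kappa(a-s_C)}<L \]
for all sufficiently large $\kappa$.
\end{proof}

\begin{example}[The cross-polytope]\label{cross}
Let $C=\{\pm e_1,\dots,\pm e_n\}$, so that $s_C=1/\sqrt n$. Take $p=0.68$, $q=0.1$, and $r=p+q$. Let $D$ consist of $\pm e_4,\dots,\pm e_n$ and the six points
\[ \pm\sqrt{1-p^2}\,e_1-pe_3,\qquad \pm\sqrt{1-q^2}\,e_2-qe_3,\qquad \pm\sqrt{1-r^2}\,e_1+re_3 . \]
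Then $D$ is a $1$-design with $2n$ points. Suppose that $w_3\leq0$ and $w\cdot y\leq1$ for all $y\in D$. Then $|w_j|\leq1$ for $j\geq4$, and $(w_1,w_2,w_3)$ lies in the wedge
\[ w_3\leq0,\qquad \sqrt{1-p^2}\,|w_1|-pw_3\leq1,\qquad \sqrt{1-q^2}\,|w_2|-qw_3\leq1 . \]
This wedge has four vertices with $w_3=0$ and two with $w_3=-1/p$. Their squared norms are, respectively,
\[ \frac1{1-p^2}+\frac1{1-q^2}=2.870\ldots,\qquad \frac1{p^2}+\frac{(1-q/p)^2}{1-q^2}=2.897\ldots \]
Hence $\|w\|^2<n$, which is \eqref{hemi} with $e=e_3$. So the cross-polytope is improvable for every $n\geq3$.
\end{example}

\section{Antipodal codes}\label{sec-anti}

A code is {\em antipodal} if $C=-C$. The main result of this section extends Example \ref{cross} to all such codes, with no assumption on their structure.

\begin{theorem}\label{antipodal}
Let $n\geq3$. Every antipodal code on $\Sp$ with more than $n$ points is improvable. In particular, it is not universally optimal for polarization.
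\end{theorem}

The idea is to find two points of the code that are not needed for covering a certain hemisphere. We move the other points so as to improve the covering there, and use these two to keep the centroid at the origin.

\subsection{Deformations along meridians}\label{meridians}
Let $C$ be a $1$-design with $s:=s_C>0$, and let $y,y'\in C$ be linearly independent. Put
\[ t:=y\cdot y',\qquad p:=\sqrt{\frac{1+t}{2}},\qquad e:=\frac{y+y'}{2p},\qquad \zeta(x):=-x\cdot e . \]
Then $\|e\|=1$ and $y\cdot e=y'\cdot e=p\in(0,1)$. Given a real function $\psi$ on $C\setminus\{y,y'\}$, move each point $x$ of this set with velocity
\[ V(x):=\psi(x)\big(e+\zeta(x)x\big), \]
which is tangent to the sphere. By Lemma \ref{two-points} we can move $y$ and $y'$ smoothly so that $C_\varepsilon$ remains a $1$-design.

Let $c\in H_e$ be a deep hole and $\omega:=\zeta(c)\in[0,1]$. Consider weights on $F_c\setminus\{y,y'\}$ that have sum $1$ and satisfy the first relation in \eqref{gain}. For these,
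\begin{equation}\label{G}
\sum\lambda_x\zeta(x)=s\omega+\mu,\qquad G_c=\sum\lambda_x\psi(x)\big(s\zeta(x)-\omega\big).
\end{equation}
In particular, for $\psi=\zeta-A$ with a constant $A$, and $\mu=0$,
\begin{equation}\label{G-basic}
G_c=s\sum\lambda_x\zeta(x)^2+\omega\big(A(1-s^2)-s\omega\big).
\end{equation}
If the weights can be chosen with $G_c>0$ at every deep hole in $H_e$, then $C$ is improvable, by Lemma \ref{first-order} and Theorem \ref{hemisphere} with $D=C_\varepsilon$.

\subsection{Codes with two close points}
The first application does not require antipodality.

\begin{proposition}\label{close}
A $1$-design $C$ with $s_C>0$ and $t_C+2s_C^2>1$ is improvable.
\end{proposition}

\begin{proof}
Choose $y,y'\in C$ with $y\cdot y'=t_C$. They are linearly independent, since $1>t_C>1-2s^2>-1$. The hypothesis reads $1-p^2<s^2$. For $c\in H_e$ we have
\[ c\cdot y=p\,c\cdot e+c\cdot(y-pe)\leq\sqrt{1-p^2}<s, \]
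and likewise for $y'$. So neither point belongs to the facet of a deep hole in $H_e$.

Take $\psi=\zeta-s/(1-s^2)$ and the weights of Lemma \ref{holes}(b). As $\omega\leq1$, formula \eqref{G-basic} gives $G_c\geq s\sum\lambda_x\zeta(x)^2$. This is positive because $F_c$ spans $\mathbb{R}^n$.
\end{proof}

\subsection{Codes with two antipodal pairs}
Suppose now that $-y$ and $-y'$ also belong to $C$. The point $-y'=y-2pe$ is the mirror image of $y$ in the hyperplane $e^\perp$, so it can take over the role of $y$ on $H_e$. The difficulty lies with the deep holes on the equator. Improving them requires $-y'$ to move toward the equator, and this harms other holes. The following choice of $\psi$ balances the two effects.

\begin{proposition}\label{two-pairs}
Let $C$ be a $1$-design with $s=s_C>0$ that contains $\pm y$ and $\pm y'$, where $y,y'$ are linearly independent. If $t=y\cdot y'$ satisfies
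\begin{equation}\label{pair-cond}
\frac{1+t}{1-t}\geq\frac{2s^2}{1-s^2},
\end{equation}
then $C$ is improvable.
\end{proposition}

\begin{proof}
Put
\[ A_0:=\frac{s^2}{p(1-s^2)},\qquad B:=\frac{p^3}{1-p^2}. \]
Condition \eqref{pair-cond} says that $2pA_0\leq p^2/(1-p^2)$. For a constant $A>A_0$ to be chosen, define
\[ \psi(x):=\begin{cases}\zeta(x)-A+B, & x\in\{-y,-y'\},\\ \zeta(x)-A, & \text{otherwise.}\end{cases} \]
Note that $\zeta(-y)=\zeta(-y')=p$. Let $c\in H_e$ be a deep hole, with the weights $\lambda_x$ of Lemma \ref{holes}(b). Since $\pm y,\pm y'\in C$, we have $|c\cdot y|\leq s$ and $|c\cdot y'|\leq s$. From $c\cdot y+c\cdot y'=-2p\omega$ we get $\omega\leq s/p$. We distinguish three cases.

{\em Case 1: $\omega>0$.} Here $c\cdot y\leq s-2p\omega<s$, and likewise $c\cdot y'<s$, so $y,y'\notin F_c$. Let $\lambda_*\geq 0$ be the total weight of $-y$ and $-y'$. By \eqref{G} and \eqref{G-basic},
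\[ G_c=s\sum\lambda_x\zeta(x)^2+B\lambda_*(sp-\omega)+\omega\big(A(1-s^2)-s\omega\big). \]
The first term is at least $s\lambda_*p^2$. The second is at least $B\lambda_*s(p-1/p)=-s\lambda_*p^2$. Therefore
\[ G_c\geq\omega\big(A(1-s^2)-s^2/p\big)=\omega(1-s^2)(A-A_0)>0. \]

{\em Case 2: $\omega=0$ and $y,y'\notin F_c$.} As $c\cdot y=-c\cdot y'$, the points $-y$ and $-y'$ are not in $F_c$ either. Formula \eqref{G-basic} gives $G_c=s\sum\lambda_x\zeta(x)^2>0$.

{\em Case 3: $\omega=0$ and one of $y,y'$, say $y$, is in $F_c$.} Then $-y'\in F_c$, while $y',-y\notin F_c$. Transfer the weight of $y$ to $-y'=y-2pe$. The new weights $\lambda'_x$ satisfy the first relation in \eqref{gain} with $\mu=2p\lambda_y$. Using \eqref{G} and $p^2+Bp=p^2/(1-p^2)$, we find
\[ \frac{G_c}{s}=\sum\lambda'_x\zeta(x)^2-A\mu+Bp\lambda'_{-y'}\geq(\lambda_y+\lambda_{-y'})\frac{p^2}{1-p^2}-2pA\lambda_y . \]
At $A=A_0$ the right-hand side is at least $\lambda_{-y'}\,p^2/(1-p^2)>0$.

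There are finitely many deep holes, so for $A$ slightly larger than $A_0$ we have $G_c>0$ in all three cases.
\end{proof}

\subsection{Proof of Theorem \ref{antipodal}}
By Lemma \ref{necessary} we may assume that $s=s_C>0$, so $C$ spans $\mathbb{R}^n$. Put $t:=t_C$. By antipodality, $t\geq0$ and $|x\cdot x'|\leq t$ for all $x,x'\in C$ with $x'\neq\pm x$. If $t+2s^2>1$, Proposition \ref{close} applies. Otherwise $s^2\leq(1-t)/2$, and we verify \eqref{pair-cond} for a pair with $y\cdot y'=t$.

If $t\geq1/5$, then $s^2\leq2/5$. The right-hand side of \eqref{pair-cond} is then at most $4/3$, and the left-hand side is at least $3/2$.

If $t<1/5$, it suffices to show that $s^2\leq1/3$. Choose linearly independent $x_1,x_2,x_3\in C$, with Gram matrix $\Gamma$. Since $\operatorname{tr}\Gamma=3$, we have $\operatorname{tr}\Gamma^{-1}\geq3$. Averaging over signs gives a vector $u\in\{\pm1\}^3$ with $u\cdot\Gamma^{-1}u\geq3$. Let $b:=\Gamma^{-1}u$ and $w:=\sum b_ix_i$. Then $\|w\|^2\geq3$ and $w\cdot x_i=\pm1$. Diagonal dominance gives $|b_i|\leq1/(1-2t)$, so every $x\in C$ other than the $\pm x_i$ satisfies
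\[ |w\cdot x|\leq\frac{3t}{1-2t}<1 . \]
Hence $s\leq1/\|w\|\leq1/\sqrt3$, and Proposition \ref{two-pairs} completes the proof. \hfill $\Box$

\section{Cardinalities with no universal optimum}\label{sec-card}

We now pass from individual codes to all codes of a given size. Let $K_n$ be the {\em kissing number}, that is, the largest cardinality of a code $C\subset\Sp$ with $t_C\leq1/2$.

\begin{theorem}\label{cardinalities}
Let $n\geq3$.
\begin{itemize}
\item[(a)] If $N=n+2$, $N=2n$, or $N>K_n$, then every code on $\Sp$ with $N$ points is improvable.
\item[(b)] Every code on $\mathbb{S}^2$ with at least five points is improvable. Consequently, $\mathbb{S}^2$ carries an $N$-point code that is universally optimal for polarization if and only if $N\leq4$.
\end{itemize}
\end{theorem}

We shall use three known results on coverings and packings.
\begin{itemize}
\item[(C1)] The value $s_{n+2}$ is attained by two regular simplices in orthogonal subspaces of dimensions $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ (B\"or\"oczky and Wintsche \cite{BW}).
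\item[(C2)] We have $s_{2n}=1/\sqrt n$, and only the regular cross-polytope attains this value (Ivanov \cite[Theorem 1.1]{Iv}; the case $n=3$ is due to L. Fejes T\'oth).
\item[(C3)] Every code $C\subset\mathbb{S}^2$ with at least seven points has $t_C\geq\cot40^\circ\cot80^\circ=0.21013\ldots$ (Sch\"utte and van der Waerden \cite{SW}).
\end{itemize}

\subsection{Orthogonal simplices}
For the codes in (C1) we improve a hemisphere by tilting one simplex toward another.

\begin{proposition}\label{simplices}
Let $C_0$ be a union of $r\geq2$ regular simplices inscribed in the unit spheres of orthogonal subspaces of dimensions $m_1,\dots,m_r\geq 1$, where $\sum m_i=n$ and $m_1\geq2$. Then every $1$-design $C$ with $|C|=|C_0|$ and $s_C\leq s_{C_0}$ is improvable.
\end{proposition}

\begin{proof}
Put $R^2:=\sum m_i^2$. By \eqref{orth} we have $s_{C_0}=1/R$. The deep holes of $C_0$ are the points
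\[ c=-\frac1R\sum_{i=1}^r m_iv_i, \]
where $v_i$ is any vertex of the $i$-th simplex. The facet $F_c$ consists of all points of $C_0$ other than $v_1,\dots,v_r$. Giving weight $m_i/R^2$ to each of its points in the $i$-th simplex, we obtain $\sum\lambda_xx=c/R$.

Fix vertices $u$ and $u'$ of the first and the second simplex. Rotate the second simplex in the plane of $u$ and $u'$, and leave the others in place. The deformed codes are $1$-designs, and $V(x)=(x\cdot u')u$ on the second simplex. Hence
\[ G_c=\frac{m_2}{R^2}(-v_2\cdot u')(u\cdot c)=\frac{m_1m_2}{R^3}(v_1\cdot u)(v_2\cdot u'). \]
This is positive unless exactly one of the equalities $v_1=u$, $v_2=u'$ holds. Let $e:=-(2u+3u')/\sqrt{13}$. In the two exceptional cases $\sqrt{13}\,R\,c\cdot e$ equals $2m_1-3$ and $3m_2-2$, respectively. Both numbers are positive, so $G_c>0$ for every deep hole in $H_e$. Lemma \ref{first-order} now provides a $1$-design $D$ satisfying \eqref{hemi}, and Theorem \ref{hemisphere} applies.
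\end{proof}

\subsection{Proof of Theorem \ref{cardinalities}}
Suppose that $C$ has $N$ points and is not improvable. By Lemma \ref{necessary} it is a $1$-design with $s_C=s_N>0$.

(a) For $N=n+2$ this contradicts (C1) and Proposition \ref{simplices}. For $N=2n$ the code is a cross-polytope by (C2), which contradicts Example \ref{cross}.

Let $N>K_n$, so that $t_C>1/2$. No point can be added to a code $E$ with $|E|=K_n$ and $t_E\leq1/2$ without violating this inequality, and therefore $s_E\geq1/2$. Thus $s_C=s_N\geq1/2$ and $t_C+2s_C^2>1$, contrary to Proposition \ref{close}.

(b) The cases $N=5$ and $N=6$ are covered by (a). Let $N\geq7$. Applying \eqref{orth} to a regular pentagon and the two poles, we obtain
\[ s_C^{-2}\leq s_7^{-2}\leq1+\frac{1}{\cos^2(\pi/5)}=7-2\sqrt5 . \]
So $2s_C^2>0.7911$. By (C3) we have $t_C+2s_C^2>1.001$, again contrary to Proposition \ref{close}. For $N\leq4$ universal optima exist by Theorem \ref{known}, the case $N=1$ being trivial. \hfill $\Box$

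\section{Codes attaining the PULB and the sharp codes}\label{sec-sharp}

Most of the known sharp codes fail for a more basic reason: they do not solve the covering problem, even locally. We first recall the two bounds from \cite{BDHSS-P,BDHSS-S}. Let $P_i^{(n)}$ be the Gegenbauer polynomials, and let $f_0$ denote the constant term in the Gegenbauer expansion of a polynomial $f$.

The {\em first level} concerns $\tau$-designs, where $\tau=2k-1+\epsilon$ and $\epsilon\in\{0,1\}$. Its nodes are those of the Gauss ($\epsilon=0$) or Radau ($\epsilon=1$) quadrature for $f_0$. They are $\alpha_1<\dots<\alpha_k$ in $(-1,1)$, together with $-1$ if $\epsilon=1$. The rule is exact for degrees up to $\tau$.

The {\em second level} concerns $T^k$-designs, where $T^k=\{1,\dots,2k+2\}\setminus\{2k\}$. These are the codes with $U_f(x,C)=f_0|C|$ for all $x$ and all $f$ in
\[ \mathcal{P}_{T^k}:=\operatorname{span}\{P_i^{(n)}: i\in T^k\cup\{0\}\}. \]
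Its nodes $\beta_1<\dots<\beta_{k+1}$ lie in $(-1,1)$ and support a quadrature exact on $\mathcal{P}_{T^k}$ \cite[Section 4.4]{BDHSS-S}.

Both rules have positive weights. A design of the corresponding type {\em attains the PULB} if, for some point of the sphere, all inner products with the design are nodes.

\begin{theorem}\label{PULB-cover}
Let $n\geq3$, and let $C\subset\Sp$ satisfy one of the following conditions.
\begin{itemize}
\item[(i)] $C$ is a $\tau$-design with $\tau\geq3$ that attains the first level PULB, and $C$ is not a cross-polytope.
\item[(ii)] $C$ is a $T^k$-design with $k\geq4$ that attains the second level PULB.
\end{itemize}
Then there are codes $D$ arbitrarily close to $C$ with $|D|=|C|$ and $s_D>s_C$. Consequently, $C$ is improvable, and it does not maximize $\mathcal{Q}_h$ for the Riesz potential $h(t)=(2-2t)^{-m/2}$ when $m$ is sufficiently large.
\end{theorem}

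\subsection{Facets that are $2$-designs}
We regard a facet $F_c$ as a code on the $(n-2)$-dimensional sphere $\{x\in\Sp: x\cdot c=s_C\}$. The deformation we use is generated by a divergence-free quadratic vector field.

\begin{proposition}\label{div-free}
Suppose that $s=s_C>0$, and that for every deep hole $c$ the facet $F_c$ is a $2$-design with more than $n$ points. Then $C$ has a deformation with $s_{C_\varepsilon}>s_C$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $\mathcal{V}$ be the linear span of the tangent fields
\[ V(x)=(x\cdot u)Sx,\qquad S^T=-S,\quad Su=0 . \]
Fix a deep hole $c$. Write the points of $F_c$ as $x=sc+\xi$ with $\xi\perp c$, and set $\varphi_V(x):=V(x)\cdot c$. For a field of the displayed form, the vector $w:=S^Tc$ is orthogonal to both $c$ and $u$, and
\[ \varphi_V(x)=(s\,c\cdot u+\xi\cdot u)(\xi\cdot w). \]
As $F_c$ is a $2$-design, the mean of $\varphi_V$ over $F_c$ is $(1-s^2)(u\cdot w)/(n-1)=0$. By linearity the mean vanishes for all $V\in\mathcal{V}$.

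We claim that some $\varphi_V$ is not the restriction of an affine function to $F_c$. Given orthogonal $u,w\in c^\perp$, the choice $Sx=(x\cdot w)c-(x\cdot c)w$ yields $\varphi_V=(\xi\cdot u)(\xi\cdot w)$. Together with $\|\xi\|^2$, which is constant on $F_c$, these products span all quadratic forms on $c^\perp$. If they were all affine on $F_c$, the affine functions on $F_c$ would form an algebra that separates points. Every function on $F_c$ would then be affine, forcing $|F_c|\leq n$. This proves the claim.

Thus the fields for which $\varphi_V$ is affine on $F_c$ form a proper subspace of $\mathcal{V}$. Choose $V$ outside these finitely many subspaces. For a deep hole $c$, let $\varphi^\perp\neq0$ be the component of $\varphi_V$ in $\ell^2(F_c)$ orthogonal to the affine functions. For small $\eta>0$ the weights $\lambda_x:=1/|F_c|+\eta\varphi^\perp(x)$ are positive and satisfy
\[ \sum\lambda_x=1,\qquad \sum\lambda_xx=sc,\qquad G_c=\eta\sum_{x\in F_c}\varphi^\perp(x)^2>0 . \]
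It remains to apply Lemma \ref{first-order} with $W=\Sp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PULB-cover}]
Let $a>0$ be the largest node. Since the PULB is attained, $s_C\leq a$. In case (i) put
\[ f(t):=(1+t)^\epsilon(t-a)\prod_{i=1}^{k-1}(t-\alpha_i)^2, \]
a polynomial of degree $\tau$. In case (ii) let $g(t):=\prod_{i=1}^k(t-\beta_i)$. The coefficients of $P_{2k}^{(n)}$ in $g(t)^2(t-a)$ and in $g(t)^2(t-a)^2$ are both positive \cite[Section 4.4]{BDHSS-S}. So there is $\gamma>0$ with
\[ f(t):=g(t)^2(t-a)\big(1-\gamma(t-a)\big)\in\mathcal{P}_{T^k}. \]
In both cases $f\leq0$ on $[-1,a]$, with equality exactly at the nodes, and the quadrature gives $f_0=0$. For any deep hole $c$ we thus have $U_f(c,C)=0$, so all inner products of $c$ with $C$ are nodes. Applying the design property to the Lagrange polynomials shows that their relative frequencies are the quadrature weights. In particular $s_C=a$.

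Next we use the derived design argument of \cite[Theorem 8.2]{DGS} (see also \cite{BBDHSS}). Let $\ell$ be the monic polynomial whose zeros are the nodes in $(-1,a)$. Let $Y$ be a homogeneous harmonic polynomial of degree $j\geq1$ on $c^\perp$, composed with the projection onto $c^\perp$. The function $\ell(x\cdot c)Y(x)$ has mean zero on $\Sp$ and vanishes on $C\setminus F_c$. Hence $\sum_{x\in F_c}Y(x)=0$ whenever $j+\deg\ell$ does not exceed the strength of $C$. It follows that $F_c$ is a $(k+\epsilon)$-design in case (i) and a $(k-1)$-design in case (ii).

Except when $\tau=3$ in case (i), $F_c$ is therefore a $3$-design, and it has at least $2(n-1)>n$ points \cite{DGS}. When $\tau=3$, it is a $2$-design with $|C|/2$ points. Here $|C|>2n$, because the cross-polytope is the only $3$-design with at most $2n$ points. In all cases Proposition \ref{div-free} gives the required codes $D$.

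By Lemma \ref{necessary}, $C$ is improvable. For the Riesz potential with large $m$ we have $\mathcal{Q}_h(D)\geq h(s_D)>|C|\,h(s_C)\geq\mathcal{Q}_h(C)$.
\end{proof}

\subsection{The infinite family}\label{family}
The last family in \cite[Table 1]{CK} consists of the points of the generalized quadrangle $Q^-(5,q)$, where $q$ is a prime power. It has
\[ N=(q+1)(q^3+1),\qquad n=q(q^2-q+1). \]
Each line has $q+1$ points, and each point lies on $q^2+1$ lines. The inner product of two distinct points is $-1/q$ if they are collinear and $1/q^2$ otherwise. For $q=2$ this is the $27$-point code in $\mathbb{R}^6$, so let $q\geq3$.

There is a function $\chi:C\to\{-1,0,1\}$ with sum zero on every line and with $\sum\chi^2\geq48N/65$. For odd $q$, let $\chi=1$ on a hemisystem and $\chi=-1$ elsewhere. A hemisystem is a set containing half the points of each line, and one exists by \cite{CP}.

For even $q\geq4$, Penttila and Williford \cite{PW} constructed a set of points outside a subquadrangle $Q(4,q)$ that contains $q/2$ points of each line not lying in the subquadrangle. Let $\chi=1$ on this set, $\chi=0$ on $Q(4,q)$, and $\chi=-1$ elsewhere. Then
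\[ \frac{N}{\sum\chi^2}=\frac{q^3+1}{q^2(q-1)}\leq\frac{65}{48}. \]

The sum of $\chi$ over $C$ is zero, and its sum over the other points collinear with $x$ is $-(q^2+1)\chi(x)$. So the vector $w:=\sum_{x\in C}\chi(x)x$ satisfies
\[ w\cdot x=\Big(1+\frac{q^2+1}{q}+1\Big)\chi(x)=\frac Nn\chi(x),\qquad \|w\|^2=\frac Nn\sum\chi^2 . \]
This gives $s_C^{-2}\geq48n/65$.

Now take $\lfloor n/2\rfloor$ regular hexagons in orthogonal planes, and an antipodal pair if $n$ is odd. This code has at most $3n<N$ points, so \eqref{orth} yields $s_N^{-2}\leq(2n+1)/3<48n/65$. Hence $s_C<s_N$. As before, $C$ is improvable and fails for Riesz potentials with large exponent.

\subsection{Classification}
We denote a code by $(n,N,\tau)$, listing its dimension, cardinality, and strength. By \cite[Theorems 3.1 and 5.1]{BDHSS-S}, the codes in the third and fourth rows of Table \ref{table} attain the first level PULB. Those in the fifth row attain the second level PULB, with $k=4$ and $k=6$. Together with Theorem \ref{known}, the table gives the following answer to the question raised in the Introduction.

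\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|l|}
\hline
Code & Universal optimum & Reference\\
\hline
simplices, $N\leq n+1$ & yes & Theorem \ref{known}\\
\hline
cross-polytopes, icosahedron, $600$-cell & no & Theorem \ref{antipodal}\\
\hline
$(5,16,3)$, $(6,27,4)$, $(21,112,3)$, $(21,162,3)$, & no$^*$ & Theorem \ref{PULB-cover}(i)\\
$(22,100,3)$, $(22,275,4)$, $(22,891,5)$ & & \\
\hline
$(7,56,5)$, $(23,552,5)$, $(23,4600,7)$ & no$^*$ & Theorems \ref{antipodal}, \ref{PULB-cover}(i)\\
\hline
$(8,240,7)$, $(24,196560,11)$ & no$^*$ & Theorems \ref{antipodal}, \ref{PULB-cover}(ii)\\
\hline
$Q^-(5,q)$, $q\geq3$ & no$^*$ & Subsection \ref{family}\\
\hline
\end{tabular}
\bigskip
\caption{The Cohn--Kumar list for $n\geq3$ and max-min polarization. An asterisk means that the code is not an optimal covering, and so fails for all Riesz potentials with large exponent.}
\label{table}
\end{table}

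\begin{corollary}\label{sharp}
Among the codes with $n\geq3$ in \cite[Table 1]{CK}, the regular simplices are the only ones that are universally optimal for polarization. All the others are improvable.
\end{corollary}

\begin{remark}
Nonclassical generalized quadrangles of order $(q,q^2)$ give further sharp codes with the parameters of Subsection \ref{family}. The argument there applies to those having a hemisystem. We do not treat the others.
\end{remark}

These results suggest that Theorem \ref{known} accounts for all universal optima.

\begin{conjecture}\label{conj}
For $n\geq3$ and $N\geq n+2$, no code on $\Sp$ with $N$ points is universally optimal for polarization.
\end{conjecture}

Theorem \ref{cardinalities} proves this for $n=3$. For $n\geq4$, a counterexample $C$ would be a non-antipodal $1$-design and an optimal covering, with $t_C+2s_C^2\leq1$, $n+3\leq N\leq K_n$, and $N\neq2n$. It is conjectured that orthogonal regular simplices give optimal coverings for all $n+2\leq N\leq2n$ (see \cite{BW} and \cite[Conjecture 6.7.3]{Bo}). By Proposition \ref{simplices}, this would settle Conjecture \ref{conj} throughout that range.

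\end{document}
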